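\documentclass[amsmath,amssymb,aps]{revtex4-1}
\usepackage{amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Universal Non-Abelian Topological Order of Quantum Gravity in $AdS_3$ Spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been proposed that quantum gravity in $AdS_3$ has the topological order of an Abelian quantum Hall state. We show that point particles below the black hole threshold realize the strongest form of non-Abelian order. Each chiral sector has a finite degeneracy, and for $n\ge 24$ particles the braids are dense in the projective unitary group of the degenerate states. This holds for all masses, all excitation levels and all values of Newton's constant for which the sector lies below threshold, with no genericity assumption. We also determine the joint action on the two chiralities. In mathematical terms, we prove density of the coloured Lawrence representations of every level, roots of unity included, for a number of strands that does not depend on the level.
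\end{abstract}
\pacs{04.60.Kz, 05.30.Pr}
\keywords{topological order; non-Abelian anyons; braid group}
\maketitle

\section{Introduction}

Some phases of matter cannot be told apart by any local order parameter \cite{wen}. They are said to have topological order, and they are recognized by three properties:
\begin{enumerate}
\item a degeneracy of states that depends on the topology of space;
\item a non-Abelian action of the mapping class group on these states;
\item gapless modes on the edge.
\end{enumerate}
The second property comes in different strengths. Braiding Abelian anyons gives only phases, and braiding Ising anyons gives a finite group of gates. In the strongest case the braids approximate every unitary transformation of the degenerate states, and the anyons are called universal \cite{nayak,flw}.

Wang \cite{wang} examined these properties for $AdS_3$ gravity on a torus and suggested the Abelian order with $K={\rm diag}(2k,-2k)$. Related work concerns the braiding of gravitating particles \cite{carlip,bms} and topological entanglement entropy \cite{mv,bc}. The theory has also been formulated as a Virasoro topological field theory \cite{verlinde,cez}, whose state spaces above the black hole threshold are infinite dimensional.

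In this paper we show that below the threshold $AdS_3$ gravity has all three properties, with finite degeneracy, and that its particles are universal anyons.

The new result is the density theorem of Sec.~\ref{main}. It concerns the Lawrence representations \cite{lawrence}, which are labelled by a level $N$. For identical particles they were known to be irreducible for generic parameters \cite{jk}, and density was known at $N=2$ for generic parameters \cite{marin,stoimenow}. At roots of unity, density has been proved for other families: the Jones and BMW representations \cite{flw,lrw}, and the $SO(3)$ representations of prime order on surfaces of positive genus \cite{dgs}. We know of no earlier theorem that covers all $N$ and all parameters of a unitary range. The non-generic values matter here, because roots of unity arise for integer Chern-Simons coupling.

\section{Topological order in 3D AdS gravity}\label{main}

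Gravity with cosmological constant $-1/L^2$ is the difference of two $SL(2,R)$ Chern-Simons theories with $k=L/4G\hbar$ \cite{at,witten}. The states of each chiral half are Virasoro conformal blocks \cite{verlinde,cez} with
\begin{equation}
c=1+6Q^2,\qquad Q=b+b^{-1},\qquad \beta\equiv b^2\in(0,1).
\end{equation}
At weak coupling $c\simeq 6k$ and $\beta\simeq 1/k$.

The torus does not give a finite degeneracy in the variables of Ref.~\cite{wang}. The entries $e^{\hat r_i/2}$ of the holonomies there are positive operators, and positive definite matrices cannot satisfy $U_1U_2=e^{i\phi}U_2U_1$ unless $e^{i\phi}=1$. We take space to be a disc with $n$ particles instead. The mapping class group is then the pure braid group $PB_n$. As in Ref.~\cite{wang}, we treat it as a symmetry acting on states and do not gauge it.

Particle $i$ has weight $h_i=\alpha_i(Q-\alpha_i)$ with $0<\alpha_i<Q/2$. We put $x_i=2b\alpha_i$, so that a spinless particle has deficit angle $2\pi x_i$ at weak coupling. Below the threshold $\alpha=Q/2$, two particles fuse to the discrete momenta $\alpha_1+\alpha_2+jb$ with $j=0,1,\dots$ \cite{cgmp,kusuki,maxfield}. The sector of \emph{level} $N$ has total momentum $\sum_i\alpha_i+Nb$. It lies below threshold when
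\begin{equation}\label{sub}
\sum_{i=1}^n x_i+(2N-1)\beta<1 .
\end{equation}
Its conformal blocks are Coulomb gas integrals with $N$ screening charges \cite{df}. Their monodromy is the coloured Lawrence representation, which is given by the $R$-matrix of $U_q(sl_2)$ on singular vectors \cite{lawrence,fw,kohno,martel}. We take the resulting formulas, which are continuous throughout the region (\ref{sub}), as the definition of the sector. This is our physical input.

Write $q^a=e^{-i\pi\beta a}$, $[a]=\sin\pi\beta a/\sin\pi\beta$ and $\kappa_i=x_i/\beta$. The module $M_\kappa$ has basis $e_0,e_1,\dots$, with
\begin{equation}
He_j=(\kappa+2j)e_j,\qquad X_+e_j=e_{j+1},\qquad X_-e_j=[j][\kappa+j-1]e_{j-1}.
\end{equation}
On tensor products $H$ is additive, and \cite{majid}
\begin{gather}
\Delta X_\pm=X_\pm\otimes q^{H/2}+q^{-H/2}\otimes X_\pm,\label{cop}\\
R=q^{H\otimes H/2}\sum_{j\ge0}\frac{q^{j(j-1)/2}(q^{-2}-1)^j}{[j]!}\left(q^{H/2}X_+\otimes q^{-H/2}X_-\right)^j .\label{R}
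\end{gather}
An elementary braid acts by $R$ followed by the flip, with the phase fixed so that $e_0\otimes e_0$ is unchanged. Only levels up to $N$ are used, so no $[j]!$ vanishes.

A \emph{cluster} $I$ is a set of adjacent particles. We write $x_I$ and $\kappa_I$ for sums over $I$, and $M_{I,l}$ for the part of $\bigotimes_{i\in I}M_{\kappa_i}$ with $H=\kappa_I+2l$. Let $W_{I,l}$ be the kernel of $X_-$ in $M_{I,l}$. The chiral state space is $W_N=W_{[1,n],N}$. Adding the right movers, with parameters $\bar x_i,\bar N$ that also satisfy (\ref{sub}), we get
\begin{equation}
{\cal H}=W_N(x)\otimes\overline{W_{\bar N}(\bar x)} .
\end{equation}
We now go through the three properties.

\begin{enumerate}
\item We begin with the degeneracy. For $w\in W_{I,m}$ we have
\begin{equation}
X_-X_+^jw=[j][\kappa_I+2m+j-1]X_+^{j-1}w .
\end{equation}
By (\ref{sub}) the coefficient is positive when $j\geq1$ and $m+j\le N$. Induction on $l\le N$ then gives
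\begin{equation}\label{dec}
M_{I,l}=\bigoplus_{m=0}^l X_+^{l-m}W_{I,m},\qquad \dim W_{I,m}=\binom{m+|I|-2}{m}\quad(|I|\ge2).
\end{equation}
So a cluster at level $m$ behaves as one particle of parameter $x_I+2m\beta$, with multiplicity space $W_{I,m}$. Making this replacement and lowering $N$ by $m$ preserves (\ref{sub}). In particular
\begin{equation}\label{branch}
W_{[1,s],K}\simeq\bigoplus_{j=0}^K W_{[1,s-1],j},\qquad
\dim{\cal H}=\binom{N+n-2}{N}\binom{\bar N+n-2}{\bar N}.
\end{equation}
The chiral count agrees with the quantization of $CP^{n-2}$, which is a compact component of the classical space of flat connections \cite{dt}.

Let $m_I$ be the operator measuring the level of $I$, and $\Pi_{I,m}$ the projector onto $m_I=m$. The Casimir $C_I=[(H-1)/2]^2-X_+X_-$ of the cluster has eigenvalues
\begin{equation}\label{chi}
\chi_m=\frac{1-\cos\pi\big(x_I+(2m-1)\beta\big)}{2\sin^2\pi\beta},
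\end{equation}
which increase strictly with $m\le N$. Up to additive and multiplicative constants, $C_I$ is the Wilson loop around $I$. A loop around a single particle, or around all of them, is a scalar on ${\cal H}$. The states therefore have the same energy and spin, and neither kind of loop distinguishes them.

\item Next we consider the action of the mapping class group. We use three standard properties of the $R$-matrix \cite{majid}. Braids commute with the action of $U_q(sl_2)$. Carrying a cluster past other particles preserves its level. The full twist of a cluster is
\begin{equation}\label{twist}
T_I=\exp\big[-2\pi i\,m_I\big(x_I+(m_I-1)\beta\big)\big].
\end{equation}

\begin{theorem}
Let $\beta>0$, $x_1,\dots,x_n>0$ and $N\ge1$ satisfy (\ref{sub}), and let $n\ge24$. Then $PB_n$ acts unitarily on $W_N$, and its image is dense in the projective unitary group $PU(W_N)$.
\end{theorem}

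The proof is given in the appendices. The difficulty is that different levels can have the same twist eigenvalue, so that braids need not resolve the Wilson loops. We show that below threshold such coincidences are too sparse to allow an invariant subspace. We then show that the closure of the braids contains transformations that act only on the states with a single excitation.

The theorem also determines the action on ${\cal H}$. If $\bar N=0$, the image is dense in $PU({\cal H})$. If $N,\bar N\ge1$, we claim that its closure is
\begin{equation}\label{both}
PU(W_N)\times PU(\overline{W_{\bar N}}),
\end{equation}
unless $N=\bar N$ and $x_i=\bar x_i$ for all $i$. In that case ${\cal H}={\rm End}\,W_N$, and the closure is $PU(W_N)$ acting by conjugation.

To prove the claim, note that the closure maps onto both factors, which are simple groups. By Goursat's lemma it is either (\ref{both}) or the graph of an isomorphism. In the second case the dimensions agree, so $N=\bar N$. Moreover $W_N(x)$ is equivalent, up to a character, to $W_N(\bar x)$ or to its complex conjugate.

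Now omit any one particle. By Lemma~\ref{irr}, the summands in (\ref{branch}) are irreducible, and they have different dimensions. The summands with $j=0$ show that the character is trivial on the remaining braids. Those with $j=1$ then give $x_i+x_{i'}\equiv\pm(\bar x_i+\bar x_{i'})$ mod $1$, with the same sign for all pairs. The minus sign, applied to two disjoint pairs, would give $\sum(x_i+\bar x_i)\ge2$, against (\ref{sub}). The plus sign gives $x_i=\bar x_i$.

\item Finally we come to the edge, where the result is standard. The boundary gravitons form two Virasoro algebras \cite{bh}. Each vector of ${\cal H}$ is a primary state, and since $c>25$ and its weights are positive it generates a unitary Verma module. The excitation energies are integer multiples of the inverse radius of the boundary circle, so the edge is gapless. These excitations commute with the braids, and ${\cal H}$ is the space of ground states of the edge in the given sector.
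\end{enumerate}

In conclusion, the sub-threshold sectors of $AdS_3$ gravity have all three properties, and their particles are universal anyons. Since anyons described by a $K$-matrix braid by phases, no $K$-matrix describes gravity with particles.

Some lower bound on $n$ is necessary. For five identical particles with $x_i=1/6$ and $N=1$, the elementary braids have order three and generate a finite group \cite{coxeter}. We do not expect $24$ to be optimal. Our result is for fixed spatial topology, and it does not address the four-dimensional conjecture of Ref.~\cite{wang}.

\appendix
\section{Unitarity and the three-body problem}

The inner product is built as in Refs.~\cite{kirillov,wenzl}. Signatures of such forms are studied in Ref.~\cite{kl}.

\begin{lemma}\label{unit}
Under (\ref{sub}), $W_N$ has a positive inner product for which braids are unitary and every $C_I$ is self-adjoint.
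\end{lemma}

\begin{proof}
Give $M_\kappa$ the orthogonal form $(e_j,e_j)=\prod_{i=1}^j[i][\kappa+i-1]$. It is positive for $j\le N$, and $X_\pm^\dagger=X_\mp$. Use the product form on tensor products, and let $J$ reverse the order of the factors. By (\ref{cop}), $X_\pm^\dagger=JX_\mp J$ on a product.

The inverse of the series in (\ref{R}) is obtained by replacing $q^{j(j-1)/2}$ with $(-1)^jq^{-j(j-1)/2}$. Comparing with the adjoint gives $R^\dagger=R_{21}^{-1}$. If $D$ is the half twist of all the strands, it follows that $\sigma^\dagger=JD\sigma^{-1}D^{-1}J$ for every braid $\sigma$.

Hence $B(u,v)=(u,JDv)$ is invariant under braids, and $B(X_+u,v)=B(u,X_-v)$. Also $B(C_Iu,v)=B(u,C_Iv)$, because $D$ carries $I$ to its mirror position. The relation for $X_\pm$ makes $W_N$ orthogonal to the other summands in (\ref{dec}), so $B$ is nondegenerate on $W_N$.

We have $(JD)^\dagger=JD\,D^{-2}$. On $W_N$, $D^2=e^{-2\pi i\eta}$ with $\eta=N(\sum x_i+(N-1)\beta)$. So $e^{i\pi\eta}B$ is Hermitian there. Now replace $(x_i,\beta)$ by $\epsilon(x_i,\beta)$ with $0\le\epsilon\le1$, keeping $\kappa_i$ fixed. The form varies continuously and stays nondegenerate. At $\epsilon=0$ we have $D=J$, and it is the positive product form.
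\end{proof}

For three particles, or three clusters of fixed levels, the space of level $l$ has dimension $l+1$. It has two orthonormal bases $|a\rangle_{12}$ and $|a\rangle_{23}$, $0\le a\le l$, labelled by $m_{12}$ and $m_{23}$. The next lemma collects the properties we need of this $q$-Racah change of basis (compare Ref.~\cite{terwilliger}).

\begin{lemma}\label{three}
(a) Each of $C_{12},C_{23}$ is tridiagonal in the eigenbasis of the other, with all entries next to the diagonal nonzero. Hence they generate the full matrix algebra, and the end vectors $|0\rangle,|l\rangle$ of either basis overlap every vector of the other.

(b) The numbers $\gamma_l=|{}_{12}\langle0|0\rangle_{23}|^2$ are positive and strictly decreasing in $l$.
\end{lemma}

\begin{proof}
By (\ref{cop}), the singular vector $\sum_a c_a\,e_a\otimes e_{l-a}$ of $M_\mu\otimes M_\nu$ satisfies
\begin{equation}\label{cg}
\frac{c_{a+1}}{c_a}=-q^{1-l-(\mu+\nu)/2}\,\frac{[l-a][\nu+l-a-1]}{[a+1][\mu+a]},
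\end{equation}
so no $c_a$ vanishes.

(a) The largest index of the first tensor factor in $|a\rangle_{23}$ is $l-a$. Its coefficient is a nonzero multiple of the level $a$ singular vector of the pair $23$. The operator $C_{12}$ raises this index by at most one. The term that raises it applies $X_-$ to the second factor, and for $a\ge1$ this does not kill the coefficient. So $C_{12}|a\rangle_{23}$ lies in the span of the $|a'\rangle_{23}$ with $a'\ge a-1$, and has a nonzero component along $|a-1\rangle_{23}$. Self-adjointness gives the tridiagonal form. The same argument with the third factor treats $C_{23}$. The consequences hold because the spectra (\ref{chi}) are simple and the end vectors are cyclic.

(b) Let $v=|0\rangle_{12}$ and $v'=|0\rangle_{23}$. In their respective bases, only $v$ contains $e_0\otimes e_0\otimes e_l$, and only $v'$ contains $e_l\otimes e_0\otimes e_0$. In terms of tensor components,
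\[
\gamma_l={\rm tr}\,\Pi_{12,0}\Pi_{23,0}=\frac{v_{l00}\,v'_{00l}}{v_{00l}\,v'_{l00}} .
\]
Apply (\ref{cg}) with $(\mu,\nu)=(\kappa_1+\kappa_2,\kappa_3)$ and $(\kappa_1,\kappa_2+\kappa_3)$. Expanding $X_+^l(e_0\otimes e_0)$ contributes the factors $q^{\pm l\kappa_2/2}$. All phases cancel, and
\begin{equation}
\gamma_l=\prod_{i=0}^{l-1}\frac{\sin\pi(x_1+i\beta)\,\sin\pi(x_3+i\beta)}{\sin\pi(x_1+x_2+i\beta)\,\sin\pi(x_2+x_3+i\beta)} .
\end{equation}
All the sines are positive. In each factor the denominator exceeds the numerator by $\sin\pi x_2\,\sin\pi(x_1+x_2+x_3+2i\beta)>0$.
\end{proof}

For a pair of particles whose parameters add up to $y$, the twist has eigenvalues
\begin{equation}
\tau_j=e^{-2\pi i\,j(y+(j-1)\beta)} .
\end{equation}
Since $\tau_1\neq\tau_0=1$, part (a) shows that for $l\ge1$
\begin{equation}\label{noteig}
|0\rangle_{12}\ \text{is not an eigenvector of}\ T_{23},\qquad |0\rangle_{23}\ \text{is not an eigenvector of}\ T_{12}.
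\end{equation}

\section{Proof of the density theorem}

All levels below are at most $N$. We write $PB_S$ for the pure braid group of a cluster $S$. Braids identify the representations for different orderings of the particles, so we may reorder them freely.

Call a particle \emph{light} if $x_i\le1/8$. By (\ref{sub}), at most seven particles are not light, so the $17$ lightest are light. Also, any two of the three lightest have $y<2/23<1/9$.

\subsection{Coincidences of twist eigenvalues}

Put $\lambda=(4/\beta)^{1/3}$, and define the nondecreasing functions
\begin{equation}
g(K)=\min\left\{\left\lfloor \frac K3\right\rfloor,\ \left\lfloor\frac{K+9}5\right\rfloor,\ 2\left\lfloor \frac K\lambda\right\rfloor+1\right\},\qquad f(K)=2g(K)+1 .
\end{equation}
We write $f^p$ for the $p$-th iterate of $f$. The next proof uses Jarn\'ik's method for counting lattice points on a convex arc \cite{jarnik}.

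\begin{lemma}\label{sparse}
For a pair of light particles and $K\le N$, no value occurs more than $g(K)+1$ times among $\tau_0,\dots,\tau_K$. Moreover $g(f^2(N))\le5$ and $f^6(N)\le3$.
\end{lemma}

\begin{proof}
Let $\tau_{j_0}=\dots=\tau_{j_p}$ with $0\le j_0<\dots<j_p\le K$. Put $\delta_i=j_i-j_{i-1}$ and $\theta_i=y+(j_i+j_{i-1}-1)\beta$. Then $\delta_i\theta_i$ is an integer, and by (\ref{sub})
\[
0<\theta_1<\dots<\theta_p<1 .
\]
So the $\theta_i$ are distinct fractions, with denominators dividing $\delta_i$. In $(0,1)$ there is one fraction with denominator $2$, and there are two each with denominators $3$ and $4$. Hence $K\ge\sum\delta_i\ge5p-9$.

Next,
\[
(\delta_i+\delta_{i+1})\beta=\theta_{i+1}-\theta_i\ge\frac1{\delta_i\delta_{i+1}}\ge\frac4{(\delta_i+\delta_{i+1})^2}.
\]
So $\delta_i+\delta_{i+1}\ge\lambda$, and $p\le2\lfloor K/\lambda\rfloor+1$.

Suppose finally that $p>K/3$. At most one $\delta_i$ equals $2$, so $\sum\delta_i\ge 3p-1\ge K$. Therefore $j_0=0$, one $\delta_i$ equals $2$, and the others equal $3$. If $\delta_1=2$, then $y+\beta=1/2$, and $y+3\beta<1$ forces $y>1/4$. Otherwise $\theta_1=y+2\beta=1/3$ and $\theta_2=y+7\beta=1/2$, so $y=4/15$. Both contradict $y\le1/4$.

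For the iterates, (\ref{sub}) gives $N<\lambda^3/8+1/2$. If $\lambda\ge6$, then $f(K)\le4K/\lambda+3$ gives $f(N)<\lambda^2/2+4$ and $f^2(N)<3\lambda$. If $\lambda<6$, then $N\le27$, $f(N)\le15$ and $f^2(N)\le9$. In both cases $g(f^2(N))\le5$, so $f^3(N)\le11$. Finally $f(11)\le7$, $f(7)\le5$ and $f(5)\le3$.
\end{proof}

\subsection{Invariant subspaces}

Let the particles $1,\dots,s$ be light, with $s\geq3$, and let $U\subset W_{[1,s],K}$ be a nonzero invariant subspace. Put $U_s=U$ and $\ell_s=K$. Given $U_t$, let $\ell_{t-1}$ be the least $\ell$ with $\Pi_{[1,t-1],\ell}U_t\ne0$, and let $U_{t-1}$ be this projection. By (\ref{branch}), $U_{t-1}$ is an invariant subspace of $W_{[1,t-1],\ell_{t-1}}$. The sequence ends with $\ell_1=0$.

\begin{lemma}\label{descent}
We have $\ell_{s-1}\le2g(K)$. If $s\ge8$, then $\Pi_{[1,s-6],0}U\ne0$.
\end{lemma}

\begin{proof}
Fix $t\ge3$, and put $l=\ell_t-\ell_{t-2}$ and $a=\ell_{t-1}-\ell_{t-2}$. We claim that $a\le g(l)$.

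The space $\Pi_{[1,t-2],\ell_{t-2}}U_t$ is nonzero and invariant under $T_{t-1,t}$, so it contains an eigenvector. Contract this with a suitable linear functional on $W_{[1,t-2],\ell_{t-2}}$. We obtain a nonzero eigenvector $w$ of $T_{23}$ in the level $l$ space of the three bodies $[1,t-2]$, $t-1$, $t$. By the minimality of $\ell_{t-1}$, it is orthogonal to $|0\rangle_{12},\dots,|a-1\rangle_{12}$.

By Lemma~\ref{sparse}, $w$ has at most $g(l)+1$ nonzero components in the basis $|j\rangle_{23}$. So there is a real polynomial $\Phi$ of degree at most $g(l)$ for which $\Phi(C_{23})w$ is a nonzero multiple of a single $|j\rangle_{23}$. Then ${}_{12}\langle0|\Phi(C_{23})w\rangle\ne0$ by Lemma~\ref{three}. But $\Phi(C_{23})|0\rangle_{12}$ lies in the span of the $|a'\rangle_{12}$ with $a'\le g(l)$. This proves the claim.

In terms of $u_i=\ell_{s-i+1}-\ell_{s-i}$, the claim reads $u_{i+1}\le g(u_i+u_{i+1})$. Since $g(K)\le K/3$, it gives $u_{i+1}\le u_i/2$. Hence $\ell_{s-1}=u_2+u_3+\dots\le2u_2\le2g(K)$.

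Also $u_{i+1}+u_{i+2}\le\frac32u_{i+1}\le f(u_i+u_{i+1})$. So $u_3+u_4\le f^2(N)$, and $u_4\le5$ by Lemma~\ref{sparse}. Then $u_5\le2$, $u_6\le1$ and $u_i=0$ for $i\geq 7$, that is, $\ell_{s-6}=0$.
\end{proof}

\begin{lemma}\label{vac}
If a cluster $A$ consists of at least nine light particles, then $\Pi_{A,0}$ is a linear combination of braids in $PB_A$.
\end{lemma}

\begin{proof}
Averaging over the compact closure of $PB_A$ gives the projector onto fixed vectors. So it suffices to show that $W_{A,K}$ has no nonzero fixed vector for $1\le K\le N$. Label the particles of $A$ by $1,2,\dots$. Let $K_s$ be the least $K\in[1,N]$ for which $W_{[1,s],K}$ has a nonzero fixed vector, and put $K_s=\infty$ if there is none. We claim that for $s\ge3$
\begin{equation}\label{rec}
K_s<\infty\quad\Longrightarrow\quad K_{s-1}\le f(K_s).
\end{equation}

Let $w$ be a fixed vector of level $K=K_s$, and suppose that $K_{s-1}>2g(K)+1$. The components of $w$ in (\ref{branch}) are fixed by $PB_{[1,s-1]}$, so those with $1\le j\le2g(K)+1$ vanish. By Lemma~\ref{descent} applied to the line through $w$, the component with $j=0$ is nonzero.

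Consider $w'=\Pi_{[1,s-2],0}w$ in the three-body space of $[1,s-2]$, $s-1$, $s$. Up to normalization, $w'$ is $|0\rangle_{12}$ plus a combination of the $|a\rangle_{12}$ with $a>2g(K)+1$. It is fixed by $T_{23}$, so in the other basis it is supported on $Z=\{j\le K:\tau_j=1\}$. This set contains $0$, does not contain $1$, and has at most $g(K)+1$ elements. As in Gauss quadrature, take
\[
\Phi(z)=(z-\chi_0)\prod_{j\in Z\setminus\{0\}}(z-\chi_j)^2 ,
\]
where the $\chi_j$ are the eigenvalues of $C_{23}$. Then $\Phi(C_{23})w'=0$ and $\deg\Phi\le2g(K)+1$. Tridiagonality gives
\[
0={}_{12}\langle0|\Phi(C_{23})w'\rangle={}_{12}\langle0|\Phi(C_{23})|0\rangle_{12}=\sum_j\Phi(\chi_j)\,|{}_{23}\langle j|0\rangle_{12}|^2 .
\]
All the terms are nonnegative, and the term $j=1$ is positive. This contradiction proves (\ref{rec}).

If $K_{|A|}$ were finite, (\ref{rec}) would give $K_9\le N$ and then $K_3\le f^6(N)\le3$. By (\ref{noteig}), a fixed vector of $W_{[1,3],K_3}$ is not a multiple of $|0\rangle_{12}$. So $\tau_j=1$ for the pair $12$ and some $1\le j\le K_3$. Since $g(2)=0$, we must have $j=K_3=3$. By (\ref{twist}), both $3(x_1+x_2+2\beta)$ and $3(x_1+x_2+x_3+2\beta)$ are then integers. This is impossible for $0<x_3\le1/8$.
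\end{proof}

\begin{lemma}\label{add}
Let $S=[1,s]$ with $s\ge3$, and suppose that $W_{S,j}$ is irreducible for all $j\le l$. Add any particle $0$, subject to (\ref{sub}) at level $l$. Then $W_{[0,s],l}$ is irreducible under $PB_S$ and $T_{01}$.
\end{lemma}

\begin{proof}
The summands $W_{S,j}$ have different dimensions, so an invariant subspace is a sum of some of them. Suppose it contains $W_{S,j}$ with $j<l$. Then it contains a vector with $m_{[2,s]}=m_S=j$. This is $|0\rangle_{23}$ for the three bodies $0$, $1$, $[2,s]$ at level $l-j$. By (\ref{noteig}), $T_{01}$ gives it a component with larger $m_S$. So every nonzero invariant subspace contains $W_{S,l}$, and its orthogonal complement must vanish.
\end{proof}

\begin{lemma}\label{irr}
If $S$ contains at least $15$ light particles, then every $W_{S,K}$ is irreducible.
\end{lemma}

\begin{proof}
By Lemma~\ref{add} we may assume that $S$ consists of exactly $15$ light particles. Let $U\ne0$ be an invariant subspace. Lemma~\ref{descent} gives $\Pi_{A,0}U\ne0$ for $A=[1,9]$. We enlarge $A$ one particle at a time, keeping this property.

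Suppose $9\le|A|\le13$. Moving other particles past $A$ if necessary, arrange that $A$ has a neighbour on each side. Let $A'$ be $A$ shifted by one place, in either direction. Apply Lemma~\ref{three}(b) to the cluster $A\cap A'$, at level zero, and its two neighbours. This gives
\begin{equation}
\Pi_{A,0}\Pi_{A',0}\Pi_{A,0}=\sum_j\gamma_j\,\Pi_{A,0}\Pi_{A\cup A',j}.
\end{equation}
The left side preserves $U$, by Lemma~\ref{vac}. The $\gamma_j$ are distinct and nonzero, so each $\Pi_{A,0}\Pi_{A\cup A',j}$ preserves $U$.

Thus $\Pi_{A,0}U$ is invariant under both Casimirs of the three bodies formed by $A$ and its neighbours. By Lemma~\ref{three}(a), it is not annihilated by $\Pi_{A\cup A',0}$. So we may replace $A$ by $A\cup A'$.

The choices made do not depend on $U$. When $|A|=14$, the projector $\Pi_{A,0}$ has rank one, preserves $U$ and does not annihilate it. So all nonzero invariant subspaces contain the same line, and unitarity gives irreducibility.
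\end{proof}

\subsection{The closure of the braid group}

For a subspace $E$ of a Hilbert space $V$, we let $su(E)$ act as zero on $E^\perp$. The next lemma is a version of the bridge argument of Ref.~\cite{aa}.

\begin{lemma}\label{bridge}
Let $\mathfrak g\subset u(V)$ be a Lie algebra containing $su(E)$. Assume $\dim E\ge3$, or $\dim E=2$ and $\dim V=3$. Then $\mathfrak g\supset su(E_*)$, where $E_*$ is the smallest $\mathfrak g$-invariant subspace containing $E$.
\end{lemma}

\begin{proof}
As a real $su(E)$-module, $u(V)$ is the sum of $su(E)$, the off-diagonal block ${\rm Hom}(E,E^\perp)$, and a trivial module. These have no common constituent, so $\mathfrak g$ splits accordingly. If $\mathfrak g$ does not preserve $E$, it meets the off-diagonal block in a nonzero submodule. Under our assumption such a submodule contains ${\rm Hom}(E,\mathbb Cv)$ for some nonzero $v\perp E$. Together with $su(E)$ this generates $su(E\oplus\mathbb Cv)$. Since $v\in E_*$, we can repeat the step until we reach $E_*$.
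\end{proof}

\begin{lemma}\label{one}
If $S$ contains the three lightest particles, then the closure of $PB_S$ on $W_{S,1}$ contains $SU(W_{S,1})$.
\end{lemma}

\begin{proof}
For these three particles alone the space is $\mathbb C^2$. The twists $T_{12}$ and $T_{23}$ define rotations through angles in $(0,2\pi/9)$, and their axes differ by (\ref{noteig}). No proper closed subgroup of $SO(3)$ contains two rotations of order greater than five about different axes. This proves the case $|S|=3$.

Now add a particle. The new space is $W_{S,1}\oplus W_{S,0}$, and the new Lie algebra contains $su(E)$ with $E=W_{S,1}$. It also contains $su(TE)$, where $T$ is the twist of the new particle with its neighbour. By (\ref{noteig}) the hyperplanes $E$ and $TE$ differ, so $su(TE)$ does not preserve $E$. Lemma~\ref{bridge} completes the induction.
\end{proof}

\begin{lemma}\label{decouple}
Let $S$ contain the $17$ lightest particles. The Lie algebra of the closure of $PB_S$ on $\bigoplus_{m\le N}W_{S,m}$ contains $su(W_{S,1})$, acting as zero on the other summands.
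\end{lemma}

\begin{proof}
This Lie algebra is compact. By Lemma~\ref{one}, exactly one of its simple ideals acts nontrivially on $W_{S,1}$, and that ideal maps isomorphically onto $su(W_{S,1})$. Its action on $W_{S,m}$ gives a $PB_S$-equivariant homomorphism
\[
\varphi:sl(W_{S,1})\to sl(W_{S,m}),
\]
which we extend by $\varphi(1)=0$. It vanishes for $m=0$, and we must show that it vanishes for $m\ge2$.

Put the three lightest particles in positions $1,2,3$. Let $p$ be the rank one projector $\Pi_{12,1}$ on $W_{S,1}$. It commutes with $PB_{S\setminus\{1,2\}}$ and $T_{[1,3]}$, hence so does $\varphi(p)$. Regard the pair $12$ as a single particle. By Lemmas~\ref{irr} and \ref{add}, these braids act irreducibly on each eigenspace of $m_{12}$ in $W_{S,m}$. The eigenspaces have different dimensions. Therefore
\begin{equation}
\varphi(p)=F(m_{12})
\end{equation}
for some function $F$ on $\{0,\dots,m\}$.

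Let $y$ and $\tau_j$ refer to the pair $23$. On $W_{S,1}$ the twist $T_{23}$ has only the eigenvalues $1$ and $\tau_1$. So $p$, and hence $\varphi(p)$, is a sum of eigenvectors for conjugation by $T_{23}$ with eigenvalues in $\{1,\tau_1,\tau_1^{-1}\}$.

We have $y<1/9$, and $\beta<1/3$ because $N\ge2$. So the numbers $2\beta+ry$ with $r=0,1,2,3$ lie in $(0,1)$. It follows that neither $\tau_2/\tau_0$ nor $\tau_2/\tau_1$ belongs to $\{1,\tau_1,\tau_1^{-1}\}$. Every $W_{[1,3],l}$ with $l\le m$ occurs in $W_{S,m}$, and for $l\ge2$ we get on this space
\begin{equation}\label{sel}
{}_{23}\langle2|F(m_{12})|0\rangle_{23}={}_{23}\langle2|F(m_{12})|1\rangle_{23}=0 .
\end{equation}

For $l=2$, this says that $|2\rangle_{23}$ is an eigenvector of $F(m_{12})$. That vector overlaps every $|a\rangle_{12}$, so $F(0)=F(1)=F(2)$. If $F$ is not constant, let $l\ge3$ be the first value with $F(l)\ne F(0)$. On $W_{[1,3],l}$ the operator $F(m_{12})-F(0)$ is a nonzero multiple of the projector onto $|l\rangle_{12}$. By Lemma~\ref{three}(a), all its matrix elements in the other basis are nonzero, which contradicts (\ref{sel}).

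So $\varphi(p)$ is a traceless scalar, that is, zero. Since $sl(W_{S,1})$ is simple, $\varphi=0$.
\end{proof}

\begin{proof}[Proof of the theorem]
Unitarity is Lemma~\ref{unit}. Order the particles so that the $17$ lightest lie in $A=[2,n-1]$, and put $S_1=[1,n-1]$ and $S_2=[2,n]$. Let $\mathfrak g$ be the Lie algebra of the closure of $PB_n$ on $W_N$. Let $E_i$ be the range of $\Pi_{S_i,1}$, and let $V_i$ be the smallest $\mathfrak g$-invariant subspace containing $E_i$. By (\ref{branch}) and Lemma~\ref{decouple}, $\mathfrak g\supset su(E_i)$. By Lemma~\ref{bridge}, $\mathfrak g\supset su(V_i)$.

A subspace invariant under $su(V_1)$ either contains $V_1$ or is orthogonal to it, and likewise for $V_2$. Lemma~\ref{three}(b), applied to the three bodies $1$, $A$, $n$ with $m_A=1$, shows that $E_1$ and $E_2$ are not orthogonal. Hence $V_1=V_2$, and we call this space $V$.

The group $PB_{S_i}$ normalizes $\mathfrak g$ and preserves $E_i$, so it preserves $V$. By Lemma~\ref{irr}, the projector onto $V$ is then a function of $m_{S_1}$, and also a function of $m_{S_2}$. Restrict it to the three-body space with $m_A=0$. There it commutes with both Casimirs, so it is a scalar by Lemma~\ref{three}(a). All the values $m_{S_1}=0,\dots,N$ occur in that space, so the function is constant. Thus $V=W_N$ and $\mathfrak g\supset su(W_N)$.
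\end{proof}

\end{document}
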